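\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}

\newcommand{\restatethm}[2]{\par\medskip\noindent\textbf{Theorem \ref{#1}.} #2\par\medskip}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbb P}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Berkeley cardinals from Reinhardt embeddings]{Berkeley cardinals from towers of Reinhardt embeddings}
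\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct models of ZF with Berkeley cardinals from countably many Reinhardt embeddings. A \emph{tower} is a sequence of Reinhardt embeddings each of which fixes the earlier ones. If the critical points of a tower have order type greater than $\omega$, then a forcing extension contains a transitive model with a Berkeley cardinal. For arbitrarily large finite numbers of Berkeley cardinals we obtain an equivalence. Any tower, and hence a totally Reinhardt cardinal together with DC, yields a model in which some $\delta$ has the Berkeley property for all subsets of $V_{\delta+1}$ and satisfies Osinski's size-restricted compactness principle for relation types. The proofs use a forcing whose conditions consist of embeddings and whose generic filter is fixed by the lifted embeddings. The same method shows that a Reinhardt embedding survives the collapse of an arbitrarily large rank onto $V_{\lambda+1}$.
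\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent The large cardinal axioms beyond Kunen's inconsistency \cite{Kunen} come in two kinds. \emph{Reinhardt} cardinals and their relatives assert that there are elementary embeddings of the universe into itself. \emph{Berkeley} cardinals assert that \emph{every} sufficiently large structure has a self-embedding, with a critical point below a bound that does not depend on the structure. Osinski \cite{Osinski} recently showed that this division has a model-theoretic counterpart: the first kind corresponds to compactness for models of a prescribed \emph{rank type}, the second to compactness for models of a prescribed \emph{relation type}.

In this article we build models of the second kind of axiom from embeddings of the first kind. The construction has three applications. It reduces the consistency of a Berkeley cardinal to the existence of countably many Reinhardt embeddings in a certain algebraic configuration. It bounds the strength of a compactness principle proposed in \cite{Osinski} by a hypothesis of Reinhardt type. And it gives a way of forcing far above a Reinhardt cardinal without destroying it.

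\subsection{Reinhardt cardinals and Berkeley cardinals}
The standard reference for both kinds of axiom is the article of Bagaria, Koellner and Woodin \cite{BKW}. They showed that below a Berkeley cardinal there is an inaccessible rank with a Reinhardt embedding, and that club Berkeley cardinals are totally Reinhardt. These implications lead from the second kind of axiom to the first.

In the other direction, the known results give the Berkeley property only for structures taken from a restricted class. If $j\colon V\to V$ is elementary, then the supremum of its critical sequence is Berkeley for structures in $\HOD$. Schlutzenberg \cite{Schlutzenberg} extended this to structures in the $\omega$-th iterate of $V$, and showed that $\crit(j)$ is virtually Berkeley. There are related results under other hypotheses. Blue and Sargsyan \cite{BlueSargsyan} proved from $\mathrm{AD}^+$ that $\omega_1$ is $\Theta$-Berkeley. The \emph{exacting} and \emph{ultraexacting} cardinals of \cite{ABL, ABGL}, and the \emph{cover exacting} cardinals of Blue and Goldberg \cite{GoldbergNotes}, are fragments compatible with choice.

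The obstacle to going further is a circularity. In a model with a Berkeley cardinal, the witnessing embeddings are themselves sets, so they have to be fixed by further embeddings. It is natural to start with embeddings $j_0,j_1,\dots$ each of which fixes the earlier ones, and to form the model they generate. But then $j_0$ has to be elementary on a model whose definition mentions $j_1,j_2,\dots$, and $j_0$ need not fix these. In fact it cannot fix any of them (Theorem \ref{thm:mutual}). We get around this by replacing the given sequence with a generic family of embeddings, which is fixed as a whole.

\subsection{Compactness for relation types}
By \cite[Theorem 4.7]{Osinski}, a cardinal $\delta$ is Berkeley if and only if for every relation $(M,R)$ there are unboundedly many $\mu<\delta$ such that $\cL_{\mu\omega}$ is $\mu$-chain compact for relation type $(M,R)$. For rank types, restricting the corresponding principle to theories of size $\delta$ turns a characterisation of rank-Berkeley cardinals into one of exacting cardinals. Osinski asked for the strength of the same restriction for relation types, and whether it is compatible with choice \cite[Definition 7.1 and Question 7.2]{Osinski}.\footnote{We read the question as referring to the size-restricted notion defined immediately before it.} It is not compatible with choice, for an easy reason (Proposition \ref{prop:choice}). We show that its consistency nevertheless follows from that of a totally Reinhardt cardinal together with dependent choice (DC).

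\subsection{Overview of the results}
Let $\gamma$ be inaccessible. A \emph{tower} on $V_\gamma$ is a sequence $(j_n\colon n<\omega)$ of non-trivial elementary embeddings $j_n\colon V_\gamma\to V_\gamma$ such that
\[
j_n(j_m)=j_m \quad\text{for all } m<n.
\]
The critical points of a tower are distinct, but they need not be listed in increasing order. The \emph{height} of the tower is the order type of the set of its critical points. Our main result is the following theorem of ZF.

\restatethm{thm:main}{If there is a tower of height greater than $\omega$, then in some forcing extension there is a transitive set model of ZF with a Berkeley cardinal.}

The hypothesis asks for only countably many objects to be fixed, namely the embeddings themselves. It holds under DC if there is a Berkeley cardinal below the critical point of an embedding of $V_\gamma$. Letting the height grow closes the gap between hypothesis and conclusion.

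\restatethm{thm:equivalence}{The following are equivalent:
\begin{enumerate}
\item[(1)] For every $n<\omega$ there is a countable transitive model of ZF with at least $n$ Berkeley cardinals.
\item[(2)] For every $n<\omega$ there are a countable transitive model $M$ of ZF, an inaccessible cardinal $\gamma$ of $M$, and a tower on $V_\gamma^M$ of height at least $\omega\cdot n$ each of whose members belongs to $M$.
\end{enumerate}}

With no assumption on the height we obtain part of the Berkeley property.

\restatethm{thm:totally}{Suppose there is a tower, as is the case if DC holds and there is a totally Reinhardt cardinal. Then in some forcing extension there is a transitive set model of ZF with a cardinal $\delta$ such that the following hold for all $\alpha<\delta$.
\begin{enumerate}
\item[(1)] For every $A\subseteq V_{\delta+1}$ there is an elementary embedding of $(V_{\delta+1},\in,A)$ into itself with critical point between $\alpha$ and $\delta$.
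\item[(2)] For every relation $(M,R)$ there is a cardinal $\mu$ between $\alpha$ and $\delta$ such that $\cL_{\mu\omega}$ is $(\mu,\delta)$-chain compact for relation type $(M,R)$.
\end{enumerate}}

Statement (1) is the characterisation of ultraexacting cardinals from \cite{ABGL}, with ordinal definable predicates replaced by arbitrary ones. Statement (2) is the principle from Osinski's question. We have not been able to decide whether a totally Reinhardt cardinal suffices for a full Berkeley cardinal. In Theorem \ref{thm:main}, the extra height serves to keep a cardinal above $\delta$ inaccessible. Some such precaution is needed, because forcings of the kind we use can collapse a great deal.

\restatethm{thm:collapse}{Let $\gamma$ be inaccessible, let $j\colon V_\gamma\to V_\gamma$ be a non-trivial elementary embedding, and let $\lambda$ be the supremum of its critical sequence. For every $\xi<\gamma$ there is an extension $V[G]$ by a forcing in $V_\gamma$ in which $j$ extends to an elementary embedding of $V[G]_\gamma$ into itself, and in which the ground model's $V_{\lambda+1}$ maps onto the ground model's $V_\xi$.}

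Section \ref{sec:preliminaries} collects standard facts. Section \ref{sec:forcing} introduces the forcing and proves Theorem \ref{thm:collapse}. Section \ref{sec:model} constructs the model, and Section \ref{sec:towers} derives the three theorems on towers. Section \ref{sec:limits} contains the two inconsistency results mentioned above.

The forcing draws on several earlier ideas. That genericity can make embeddings elementary is the principle behind Robinson's model-theoretic forcing \cite{Robinson}. Conditions which promise that the generic filter will be closed under given maps occur in the symmetric side conditions of Asper\'o and Mota \cite{AsperoMota}. Berkeley embeddings were lifted through forcings that change the cofinality of the least Berkeley cardinal in \cite{BKW, Cutolo}. The operation used to order our conditions is the application of embeddings studied by Laver \cite{Laver}.

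\section{Preliminaries}\label{sec:preliminaries}
We work in ZF, and speak of generic filters over $V$ in the usual informal way. A limit ordinal $\gamma>\omega$ is \emph{inaccessible} if there is no cofinal map $V_\alpha\to\gamma$ with $\alpha<\gamma$. In this case $(V_\gamma,\in,X)$ satisfies ZF in the extended language for every $X\subseteq V_\gamma$, and $\gamma$ does not inject into any element of $V_\gamma$.

By an \emph{embedding of $V_\eta$}, where $\eta$ is a limit ordinal, we mean a non-trivial elementary $k\colon V_\eta\to V_\eta$. We write $\cE_\eta$ for the set of these. The critical sequence of $k$ is given by $\kappa_0(k)=\crit(k)$ and $\kappa_{n+1}(k)=k(\kappa_n(k))$, and its supremum is $\lambda(k)$. Every ordinal in $[\crit(k),\lambda(k))$ is moved by $k$. The critical point $\kappa$ is inaccessible: $k$ is the identity on $V_\kappa$, so a cofinal $f\colon V_\alpha\to\kappa$ with $\alpha<\kappa$ would satisfy $k(f)=f$ and be cofinal in $k(\kappa)$. By elementarity, all $\kappa_n(k)$ are inaccessible.

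Let $\theta$ be a limit ordinal. For any function $a\colon V_\theta\to V_\theta$ and any $X\subseteq V_\theta$, the \emph{application} of $a$ to $X$ is
\[
a\cdot X=\bigcup_{\alpha<\theta}a(X\cap V_\alpha).
\]
Since functions on $V_\theta$ are subsets of $V_\theta$, they can be applied to each other. The expression $j_n(j_m)$ in the introduction means $j_n\cdot j_m$. If $k\in\cE_\eta$ and $k(\theta)=\theta<\eta$, then $k[\theta]$ is cofinal in $\theta$, and so
\begin{equation}\label{eq:trace}
k(X)=(k\rest V_\theta)\cdot X\quad\text{for all }X\subseteq V_\theta.
\end{equation}

Now let $\gamma$ be inaccessible and $j\in\cE_\gamma$. For every $X\subseteq V_\gamma$, the map $j$ is elementary from $(V_\gamma,\in,X)$ to $(V_\gamma,\in,j\cdot X)$. This is because the first structure is the union of an elementary chain of rank initial segments, and the second is the union of their images. It follows that $\cE_\gamma$ is closed under application, and that
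\begin{equation}\label{eq:LD}
j\cdot(k\cdot X)=(j\cdot k)\cdot(j\cdot X)\qquad\text{and}\qquad j\circ k=(j\cdot k)\circ j
\end{equation}
for $j,k\in\cE_\gamma$. We also have $j\cdot x=j(x)$ for $x\in V_\gamma$. The \emph{iterates} of $j$ are $j^{(0)}=j$ and $j^{(n+1)}=j\cdot j^{(n)}$. The critical point of $j^{(n)}$ is $\kappa_n(j)$. Part (3) of the next lemma appears in \cite[Section 3]{Schlutzenberg}.

\begin{lemma}\label{lem:iterates}
Let $\gamma$ be inaccessible, $j,k\in\cE_\gamma$, and $X\subseteq V_\gamma$.
\begin{enumerate}
\item[(1)] If $j\cdot X=X$, then $j^{(n)}\cdot X=X$ for all $n$.
\item[(2)] If $k\cdot j=j$, then $k\cdot j^{(n)}=j^{(n)}$ for all $n$.
\item[(3)] Every ordinal below $\gamma$ is fixed by all but finitely many iterates of $j$.
\end{enumerate}
\begin{proof}
Parts (1) and (2) follow from \eqref{eq:LD} by induction, as does the identity $j^{(n+1)}=j^{(n)}\cdot j^{(n)}$. By this identity and (1), an ordinal fixed by one iterate is fixed by all later ones. Suppose $\xi$ is the least ordinal moved by all $j^{(n)}$. By elementarity, $j(\xi)$ is the least ordinal moved by all $j^{(n+1)}$. Hence $j(\xi)\leq\xi$, although $j$ moves $\xi$.
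\end{proof}
\end{lemma}

A cardinal $\delta$ is \emph{Berkeley} if for all $\alpha<\delta$ and all transitive $M$ with $\delta\in M$ there is an elementary $k\colon M\to M$ with $\alpha<\crit(k)<\delta$. The only property of a \emph{totally Reinhardt} cardinal $\gamma$ that we need is immediate from its definition in \cite{BKW}: $\gamma$ is inaccessible, and for every $X\subseteq V_\gamma$ there is $j\in\cE_\gamma$ with $j\cdot X=X$.

\begin{fact}[{Bagaria, Koellner, Woodin \cite[Lemmas 3.3 and 3.4]{BKW}}]\label{fact:BKW}
Every set is a parameter-free definable element of some transitive set. If $\delta$ is Berkeley, then the embedding $k\colon M\to M$ in the definition can be required to fix any given element of $M$.
\end{fact}

\begin{fact}[Suzuki \cite{Suzuki}]\label{fact:Suzuki}
No non-trivial elementary embedding of a transitive model of ZF into itself is definable from parameters over that model.
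\end{fact}

An \emph{LD-system} is a set with a binary operation satisfying $a\cdot(b\cdot c)=(a\cdot b)\cdot(a\cdot c)$. The following criterion rests on a finitary comparison property of terms and does not use choice.

\begin{fact}[Laver \cite{Laver}; cf.\ Dehornoy \cite{Dehornoy}]\label{fact:Laver}
An LD-system generated by one element is free on that element if it satisfies no equation $a=(\cdots((a\cdot b_1)\cdot b_2)\cdots)\cdot b_p$ with $p\geq1$.
\end{fact}

Finally, we recall the model-theoretic notions from \cite{Osinski}. A \emph{relation} is a pair $(M,R)$ with $R\subseteq M^2$. A structure has \emph{relation type} $(M,R)$ if its reduct to a designated binary symbol is isomorphic to $(M,R)$. A logic is \emph{$(\mu,\delta)$-chain compact for relation type $(M,R)$} if the following holds. Whenever a theory $T$ of size $\delta$ is an increasing union $\bigcup_{\beta<\mu}T_\beta$ and each $T_\beta$ has a model of this relation type, so does $T$. In $\cL_{\mu\omega}$, conjunctions and disjunctions are taken over well-orderable sets of size less than $\mu$.

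\section{Forcing with embeddings}\label{sec:forcing}
\subsection{Invariant generic filters}
Fix a limit ordinal $\theta$. For a finite set $t\subseteq V_{\theta+1}$, let $\gen t$ be the least superset of $t$ which contains $a\cdot b$ whenever it contains $a$ and $b$, and $a$ is a function from $V_\theta$ to $V_\theta$.

\begin{definition}
A \emph{$\theta$-forcing} is a non-empty set $\bP$ of finite subsets of $V_{\theta+1}$, preordered by
\[
s\leq t\quad\text{if and only if}\quad t\subseteq\gen s.
\]
If $G\subseteq\bP$ is generic, we let $I_G=\bigcup_{t\in G}\gen t$.
\end{definition}

Call an ordinal $\zeta$ \emph{closed} if $\zeta>\theta$ and $\zeta$ is closed under addition. For closed $\zeta$, the usual computation of the ranks of names shows that
\[
V[G]_\zeta=\{\tau^G\colon\tau\in V_\zeta\text{ is a }\bP\text{-name}\}.
\]
The forcing relation for atomic formulas, restricted to names in $V_\zeta$, is definable over $V_\zeta$ from the preorder. By recursion on $\varphi$, so is the relation ``$t$ forces that $V[G]_\zeta\models\varphi(\vec\tau)$''. None of this requires choice.

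The order on $\bP$ is chosen so that an embedding can serve as its own master condition.

\begin{lemma}\label{lem:lift}
Let $\bP$ be a $\theta$-forcing, $G\subseteq\bP$ generic, and $\zeta$ closed. Suppose that $k\in\cE_\zeta$ is in $V$, that $k(\theta)=\theta$ and $k(\bP)=\bP$, and that $k\rest V_\theta\in I_G$. Then in $V[G]$, the map $k$ extends to an elementary $\hat k\colon V[G]_\zeta\to V[G]_\zeta$ with $\hat k(I_G)=I_G$. In particular, $\crit(k)$ is inaccessible in $V[G]$.
\begin{proof}
The preorder is definable from $\bP$ and $\theta$, so $k$ fixes it. We claim that $k[G]\subseteq G$. Let $t\in G$, and choose $s\in G$ with $s\leq t$ and $k\rest V_\theta\in\gen s$. Since $t$ is finite, \eqref{eq:trace} gives
\[
k(t)=\{(k\rest V_\theta)\cdot b\colon b\in t\}\subseteq\gen s.
\]
Also $k(t)\in k(\bP)=\bP$. So $s\leq k(t)$, and $k(t)\in G$.

Put $\hat k(\tau^G)=k(\tau)^G$ for names $\tau\in V_\zeta$. If $V[G]_\zeta\models\varphi(\vec\tau^{\,G})$, then some $t\in G$ forces this, so $k(t)\in G$ forces $V[G]_\zeta\models\varphi(k(\vec\tau))$. Thus $\hat k$ is well-defined and elementary. It extends $k$ because $k$ sends check names to check names. It fixes $I_G$ because $k$ fixes the canonical name for $I_G$.
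\end{proof}
\end{lemma}

We call any map $\hat k$ obtained from this lemma a \emph{lift}. Not every function in $I_G$ comes from a lift, and we will not need to know which ones do.

\subsection{Collapsing above a Reinhardt cardinal}
Our first application needs one algebraic fact. It is essentially due to Laver \cite{Laver}, and we include a proof to show that it holds in ZF.

\begin{lemma}\label{lem:faithful}
Let $\gamma$ be inaccessible, $j\in\cE_\gamma$, and $\lambda=\lambda(j)$. Let $\cA$ be the closure of $\{j\}$ under application. If $w$ and $w'$ are finite, possibly empty, compositions of members of $\cA$ and $w(j\rest V_\lambda)=w'(j\rest V_\lambda)$, then $w=w'$.
\begin{proof}
Write $\kappa_n=\kappa_n(j)$. By induction, using $(a\cdot b)(a(x))=a(b(x))$, every $a\in\cA$ fixes all fixed points of $j$ and satisfies $a(\kappa_n)=\kappa_{n+1}$ for all large $n$. In particular $a(\lambda)=\lambda$. So $a\mapsto a\rest V_\lambda$ is a homomorphism from $\cA$ onto an LD-system $\cA_\lambda$ generated by $j\rest V_\lambda$.

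Let $\sigma_n(a)=\sup a[\kappa_n]$. This depends only on $a\rest V_\lambda$. For $a,b\in\cA$ and large $n$ we have $\sigma_n(b)<\kappa_{n+1}$ by regularity, and hence
\[
\sigma_{n+1}(a\cdot b)=a(\sigma_n(b))<\sigma_{n+1}(a).
\]
So $\cA_\lambda$ satisfies no equation as in Fact \ref{fact:Laver}, and it is free.

For a term $r$ in one variable $x$, let $\bar r\in\cA$ be its value at $j$. Define $C(x)=\mathrm{id}$ and $C(r\cdot r')=\bar r\circ C(r')$. By \eqref{eq:LD}, $C(r)$ does not change when the left distributive law is applied to a subterm of $r$. Since $\cA_\lambda$ is free, $C(r)$ is therefore determined by $\bar r\rest V_\lambda$. If $w=\bar r_1\circ\dots\circ\bar r_p$, then the term $r=r_1\cdot(r_2\cdot(\cdots(r_p\cdot x)))$ satisfies $C(r)=w$ and $\bar r\rest V_\lambda=w(j\rest V_\lambda)$. The lemma follows.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:collapse}
Let $\gamma$ be inaccessible, $j\in\cE_\gamma$, and $\lambda=\lambda(j)$. For every $\xi<\gamma$ there is an extension $V[G]$ by a forcing in $V_\gamma$ in which $j$ extends to an elementary embedding of $V[G]_\gamma$ into itself, and in which the ground model's $V_{\lambda+1}$ maps onto the ground model's $V_\xi$.
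\begin{proof}
Choose a limit ordinal $\theta<\gamma$ above $\xi$ and $\lambda$ with $j(\theta)=\theta$. A \emph{code} is a singleton $\{(n,y,x)\}$ with $n<\omega$, $y\in V_{\lambda+1}$ and $x\in V_\theta$. Let $\bP$ consist of the finite $t\subseteq V_{\theta+1}$ with the following properties.
\begin{enumerate}
\item[(a)] Every member of $\gen t$ is a code or an embedding of $V_\theta$ fixing $\lambda$.
\item[(b)] If $\{(n,y,x)\}$ and $\{(n,y,x')\}$ are in $\gen t$, then $x=x'$.
\item[(c)] There is $y\in V_{\lambda+1}$ such that $w(y)=w'(y)$ implies $w=w'$, for all finite, possibly empty, compositions $w,w'$ of embeddings in $\gen t$.
\end{enumerate}
This set is definable in $V_\gamma$ from $\theta$ and $\lambda$, so $j(\bP)=\bP$. For $t_0=\{j\rest V_\theta\}$ we have $\gen{t_0}=\{a\rest V_\theta\colon a\in\cA\}$, so $t_0\in\bP$ by Lemma \ref{lem:faithful}. Let $G$ be generic with $t_0\in G$. By Lemma \ref{lem:lift}, $j$ lifts to $V[G]_\gamma$.

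By (b), there is a partial function $F$ from $\omega\times V_{\lambda+1}$ to $V_\theta$ given by $F(n,y)=x$ if $\{(n,y,x)\}\in I_G$. It suffices to show that $F$ is onto. Let $t\in\bP$ and $x\in V_\theta$. Take $y$ as in (c), and a number $n$ which is not the first entry of a code in $t$. Then $n$ is not the first entry of a code in $\gen t$ either. Let $s$ be $t$ together with the code $\{(n,y,x)\}$. The members of $\gen s\setminus\gen t$ are exactly the codes $\{(n,w(y),w(x))\}$, where $w$ is a finite composition of embeddings in $\gen t$. So $s$ satisfies (a) and (c), and it satisfies (b) by the choice of $y$. Thus the conditions which put $x$ into the range of $F$ are dense.
\end{proof}
\end{theorem}

\section{Berkeley families and their models}\label{sec:model}
Fix a limit ordinal $\theta$ and a finite set $D$ of limit ordinals below $\theta$. For a finite set $u$ of ordinals, a \emph{$u$-embedding} is an embedding of some $V_\eta$ with $u\cup\{\theta\}\subseteq\eta$ which fixes every element of $u\cup\{\theta\}$.

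\begin{definition}\label{def:family}
A set $\cF$ of finite subsets of $V_{\theta+1}$ is a \emph{Berkeley family} for $(D,\theta)$ if for all $t\in\cF$, all $\alpha<\delta$ with $\delta\in D$, and all finite sets $u$ of ordinals, there is a $u$-embedding $k$ such that
\begin{enumerate}
\item[(1)] $\alpha<\crit(k)<\delta$,
\item[(2)] $k(b)=b$ for all $b\in t$, and
\item[(3)] $t\cup\{k\rest V_\theta\}\in\cF$.
\end{enumerate}
We write $\bP(D,\theta)$ for the union of all Berkeley families for $(D,\theta)$.
\end{definition}

The set $\bP(D,\theta)$ is itself a Berkeley family, and it is ordinal definable. By reflection, it is definable from ordinals in some $V_\xi$. So there is a finite set $u_0$ of ordinals such that every $u_0$-embedding fixes $\bP(D,\theta)$. We force with the largest family for this reason.

For the rest of this section, assume that $\bP=\bP(D,\theta)$ is non-empty. Regard it as a $\theta$-forcing, let $G\subseteq\bP$ be generic, and write $I=I_G$. In $V[G]$, call a set \emph{supported} if it is ordinal definable from $I$ and finitely many elements of $I$. Let
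\[
N=\{x\colon\text{every set in the transitive closure of }\{x\}\text{ is supported}\}.
\]
This is the model usually denoted $\HOD(I)$, and it is an inner model of ZF (cf.\ \cite[Chapter 13]{Jech}). The elements of $I$ are supported, but they need not belong to $N$. We write $N_\alpha=N\cap V[G]_\alpha$.

Call $\zeta>\theta$ \emph{correct} if $V[G]_\zeta\prec_{\Sigma_2}V[G]$. Correct ordinals are closed. Being supported is a $\Sigma_2$ property with parameter $I$. So a lift to $V[G]_\zeta$, for $\zeta$ correct, sends supported sets to supported sets and elements of $N$ to elements of $N$.

We show first that every set in $N$ is fixed by a lift, and then that $N$ contains many restrictions of lifts.

\begin{lemma}\label{lem:fix}
Let $x$ be supported and let $\alpha<\delta\in D$. For every sufficiently large correct $\zeta$ there is a lift $\hat k\colon V[G]_\zeta\to V[G]_\zeta$ with $\hat k(x)=x$ and $\alpha<\crit(\hat k)<\delta$.
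\begin{proof}
By reflection, $x$ is definable in some $V[G]_\xi$ from $I$, a finite tuple $\vec b$ from $I$, and a finite tuple $\vec\beta$ of ordinals. Let $\zeta>\xi$ be correct, and let $u$ consist of $\xi$, $\zeta$, the entries of $\vec\beta$, and the elements of $u_0$. Choose $t_0\in G$ such that the entries of $\vec b$ lie in $\gen{t_0}$.

In $V$, consider the conditions of the form $t\cup\{k\rest V_\theta\}$, where $t\leq t_0$ and $k$ is a $u$-embedding satisfying (1) and (2) of Definition \ref{def:family}. As $\bP$ is a Berkeley family, they are dense below $t_0$. So we can fix such $t$ and $k$ with $t\cup\{k\rest V_\theta\}\in G$.

Since $k$ fixes $\theta$, $\zeta$ and $\bP$, Lemma \ref{lem:lift} applies to $k\rest V_\zeta$ and gives a lift $\hat k$. By elementarity $k(a\cdot b)=k(a)\cdot k(b)$, so $k$ fixes every element of $\gen t$. As $\gen{t_0}\subseteq\gen t$, it fixes $\vec b$. Thus $\hat k$ fixes $V[G]_\xi$, $I$, $\vec b$ and $\vec\beta$, and therefore $x$.
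\end{proof}
\end{lemma}

Call $X\in N$ \emph{small} if $X=\bigcup_{i<\theta}X_i$ for a sequence $(X_i\colon i<\theta)\in N$ such that, in $V[G]$, the ordinal $\theta$ does not inject into any $X_i$.

\begin{lemma}\label{lem:restrict}
Let $\zeta$ be correct, let $\hat k$ be a lift to $V[G]_\zeta$, and let $X\in N_\zeta$ be small. Then $\hat k\rest X\in N$.
\begin{proof}
Work in $V[G]$, and let $(X_i\colon i<\theta)$ witness that $X$ is small. For $\vec b\in I^{<\omega}$, the class $\OD_{I,\vec b}$ of sets ordinal definable from $I$ and $\vec b$ has a canonical well-order, uniformly definable from $I$ and $\vec b$. Let $F(\vec b,i,\nu)$ be the $\nu$-th element of $X_i\cap\OD_{I,\vec b}$, if there is one. Since $\theta$ does not inject into $X_i$, only ordinals $\nu<\theta$ occur. Every element of $X$ is supported, so $F$ maps a subset of $I^{<\omega}\times\theta\times\theta$ onto $X$. The function $F$ is supported and belongs to $V[G]_\zeta$. Hence $\hat k(F)$ is supported too.

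Let $c=k\rest V_\theta\in I$, and write $c\cdot\vec b$ for the result of applying $c$ to each entry of $\vec b$. By \eqref{eq:trace},
\[
\hat k\bigl(F(\vec b,i,\nu)\bigr)=\hat k(F)\bigl(c\cdot\vec b,\,c(i),\,c(\nu)\bigr).
\]
So $\hat k\rest X$ is definable from $F$, $\hat k(F)$ and $c$, and is therefore supported. It is a subset of $N$, and hence an element of $N$.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:model}
Let $\alpha<\delta\in D$. Then $\delta$ is a cardinal of $N$, and the following hold.
\begin{enumerate}
\item[(1)] In $N$, for every $A\subseteq V_{\delta+1}$ there is an elementary embedding of $(V_{\delta+1},\in,A)$ into itself with critical point between $\alpha$ and $\delta$.
\item[(2)] In $N$, for every relation $(M,R)$ there is a cardinal $\mu$ between $\alpha$ and $\delta$ such that $\cL_{\mu\omega}$ is $(\mu,\delta)$-chain compact for relation type $(M,R)$.
\item[(3)] If some lift has a critical point $\kappa$ with $\delta<\kappa\leq\theta$, then $N_\kappa$ is a model of ZF in which $\delta$ is Berkeley.
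\end{enumerate}
\begin{proof}
By Lemmas \ref{lem:fix} and \ref{lem:lift}, $\delta$ is a limit of inaccessible cardinals of $V[G]$. In particular it is a cardinal of $N$.

For (1), note that $\delta$, and hence $\theta$, does not inject into $N_\beta$ for any $\beta<\delta$. So $N_\delta=\bigcup_{\beta<\delta}N_\beta$ is small. Given $A\in N$ with $A\subseteq N_{\delta+1}$, take a lift $\hat k$ as in Lemma \ref{lem:fix} which fixes the pair $(\delta,A)$. Then $\hat k\rest N_{\delta+1}$ is an elementary embedding of $(N_{\delta+1},\in,A)$ into itself. By Lemma \ref{lem:restrict}, $\hat k\rest N_\delta\in N$. Since $\hat k(Y)=\bigcup_{\beta<\delta}\hat k(Y\cap N_\beta)$ for $Y\in N_{\delta+1}$, also $\hat k\rest N_{\delta+1}\in N$.

\medskip

For (2), let $(M,R)\in N$. By Lemma \ref{lem:fix} and Replacement, there is a single $\mu$ between $\alpha$ and $\delta$ such that for unboundedly many correct $\zeta$, some lift to $V[G]_\zeta$ fixes $(M,R)$ and has critical point $\mu$. We show that $\mu$ is as required.

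In $N$, let $T=\bigcup_{\beta<\mu}T_\beta$ be an increasing union of $\cL_{\mu\omega}$-theories, where $|T|=\delta$ and each $T_\beta$ has a model of relation type $(M,R)$. We may assume that the vocabulary $\tau$ consists of the designated symbol and the symbols occurring in $T$. Choose $\zeta$ and $\hat k$ as above, with $\zeta$ so large that $N_\zeta$ contains the sequence of theories, a suitable model of each $T_\beta$, and isomorphisms witnessing their relation type. Then $\hat k$ sends $(T_\beta\colon\beta<\mu)$ to an increasing sequence $(T^*_\beta\colon\beta<\hat k(\mu))$ of theories, each of which has, in the sense of $N$, a model of relation type $(M,R)$. Let $\mathfrak A\in N$ be such a model of $T_\mu^*$. For $\beta<\mu$ we have $\hat k[T_\beta]\subseteq\hat k(T_\beta)=T^*_\beta$, so $\mathfrak A$ satisfies $\hat k[T]$.

Define a $\tau$-structure $\mathfrak B$ on the same universe by interpreting each symbol $P$ as $\hat k(P)^{\mathfrak A}$. Since $\hat k(\Phi)=\hat k[\Phi]$ for sets $\Phi$ of size less than $\mu$, induction on formulas shows that $\hat k(\varphi)$ is $\varphi$ with its symbols and variables renamed by $\hat k$. So $\mathfrak B\models T$. Its reduct to the designated symbol is that of $\mathfrak A$.

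It remains to see that $\mathfrak B\in N$. By Lemma \ref{lem:restrict}, it is enough that $\tau$ is small. Let $\tau_\varphi$ be the set of symbols in $\varphi\in T$. By the previous paragraph, $\hat k(\tau_\varphi)=\hat k[\tau_\varphi]$. If $g\in V[G]$ mapped $\tau_\varphi$ onto $\mu$, the range of $\hat k(g)$ would thus be both $\hat k[\mu]=\mu$ and $\hat k(\mu)$. So $\mu$, and hence $\theta$, does not inject into $\tau_\varphi$. As $T$ has size $\delta<\theta$ in $N$, the set $\tau$ is small.

\medskip

For (3), $\kappa$ is inaccessible in $V[G]$ by Lemma \ref{lem:lift}. So it is inaccessible in $N$, and $N_\kappa\models\mathrm{ZF}$. Let $M\in N_\kappa$ be transitive with $\delta\in M$, and let $\beta<\delta$. In $V[G]$ there is no injection of $\kappa$ into $M$, so $M$ is small. Take a lift $\hat k$ as in Lemma \ref{lem:fix} with $\hat k(M)=M$ and $\beta<\crit(\hat k)<\delta$. Then $\hat k\rest M\colon M\to M$ is elementary and has the same critical point. It lies in $N$ by Lemma \ref{lem:restrict}, and hence in $N_\kappa$.
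\end{proof}
\end{theorem}

\section{Towers}\label{sec:towers}
\begin{definition}
Let $\gamma$ be inaccessible. A \emph{tower} on $V_\gamma$ is a sequence $(j_n\colon n<\omega)$ in $\cE_\gamma$ with $j_n\cdot j_m=j_m$ for all $m<n$. Its \emph{height} is the order type of $\{\crit(j_n)\colon n<\omega\}$, and its \emph{limit points} are the limit points of this set of ordinals.
\end{definition}

If $m<n$, then $j_n$ fixes every $\kappa_i(j_m)$. In particular the critical points are distinct, and the height is at least $\omega$.

\begin{lemma}\label{lem:tower-family}
Let $(j_n\colon n<\omega)$ be a tower on $V_\gamma$, let $\theta<\gamma$ be a limit ordinal, and let $D\subseteq\theta$ be a finite set of limit points of the tower. Let $\cF$ be the set of finite subsets of
\[
\{e\rest V_\theta\colon e\text{ is an iterate of some }j_n\text{ and }e(\theta)=\theta\}.
\]
Then $V_\gamma$ satisfies that $\cF$ is a Berkeley family for $(D,\theta)$.
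\begin{proof}
Let $\alpha<\delta\in D$. We first note that only finitely many $n$ satisfy $\crit(j_n)<\delta<\lambda(j_n)$. Indeed, suppose $m<n$ both do. Then some $\kappa_i(j_m)$ lies above $\delta$. It is a fixed point of $j_n$ above $\crit(j_n)$, so $\lambda(j_n)\leq\kappa_i(j_m)<\lambda(j_m)$. Infinitely many such indices would give a descending sequence of ordinals.

Now let $t\in\cF$ and let $u\subseteq\gamma$ be finite. Choose $m$ such that all elements of $t$ come from iterates of $j_0,\dots,j_{m-1}$. As $\delta$ is a limit point, there is $n\geq m$ with $\alpha<\crit(j_n)$ and $\lambda(j_n)\leq\delta$. Let $\eta<\gamma$ be a limit ordinal with $u\cup\{\theta\}\subseteq\eta$. By Lemma \ref{lem:iterates}(3), some iterate $e$ of $j_n$ fixes every element of $u\cup\{\theta,\eta\}$. Then $k=e\rest V_\eta$ is a $u$-embedding in $V_\gamma$ with $\alpha<\crit(k)<\delta$, and $t\cup\{k\rest V_\theta\}\in\cF$.

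Finally, let $e'\rest V_\theta\in t$, where $e'$ is an iterate of $j_l$ fixing $\theta$ and $l<m$. Then $j_n\cdot e'=e'$ by Lemma \ref{lem:iterates}(2), and so $e\cdot e'=e'$ by Lemma \ref{lem:iterates}(1). Hence $k(e'\rest V_\theta)=(e\cdot e')\rest V_\theta=e'\rest V_\theta$.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:main}
If there is a tower of height greater than $\omega$, then in some forcing extension there is a transitive set model of ZF with a Berkeley cardinal. More precisely, if $D$ is a non-empty finite set of limit points of a tower $(j_n\colon n<\omega)$ and $\max D<\crit(j_m)$ for some $m$, then the model can be chosen so that every element of $D$ is Berkeley in it.
\begin{proof}
Suppose the height is greater than $\omega$. The least limit point has cofinality $\omega$ and critical points are regular, so this limit point lies strictly below some critical point. Hence it is enough to prove the second statement.

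Let the tower be on $V_\gamma$, and choose a limit ordinal $\theta$ with $\lambda(j_m)<\theta<\gamma$. We carry out Section \ref{sec:model} with $V_\gamma$ as the universe. Let $\bP=\bP(D,\theta)$ and $u_0$ be as computed there, and let $\zeta<\gamma$ be closed. By Lemma \ref{lem:iterates}(3), some iterate $j$ of $j_m$ fixes $\theta$, $\zeta$ and the elements of $u_0$. So $j(\bP)=\bP$, and $\kappa=\crit(j)$ satisfies $\max D<\kappa<\theta$.

By Lemma \ref{lem:tower-family}, $\{j\rest V_\theta\}\in\bP$. Let $G$ be a generic filter containing this condition. By Lemma \ref{lem:lift}, $j\rest V_\zeta$ has a lift. By Theorem \ref{thm:model}(3), $N_\kappa$ is a model of ZF in which every element of $D$ is Berkeley.
\end{proof}
\end{theorem}

Since consistency statements are absolute, the hypothesis of Theorem \ref{thm:main} implies the consistency of ZF with a Berkeley cardinal. In the other direction, assume DC, let $\gamma$ be inaccessible, and suppose $\delta$ is a Berkeley cardinal below the critical point of some $j_0\in\cE_\gamma$. By Fact \ref{fact:BKW} applied to $V_{\gamma+\omega}$, we can successively choose $j_n\in\cE_\gamma$ which fix $j_0,\dots,j_{n-1}$ and have critical point below $\delta$. This gives a tower of height greater than $\omega$.

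\begin{theorem}\label{thm:totally}
Suppose there is a tower, as is the case if DC holds and there is a totally Reinhardt cardinal. Then in some forcing extension there is a transitive set model of ZF with a cardinal $\delta$ such that the following hold for all $\alpha<\delta$.
\begin{enumerate}
\item[(1)] For every $A\subseteq V_{\delta+1}$ there is an elementary embedding of $(V_{\delta+1},\in,A)$ into itself with critical point between $\alpha$ and $\delta$.
\item[(2)] For every relation $(M,R)$ there is a cardinal $\mu$ between $\alpha$ and $\delta$ such that $\cL_{\mu\omega}$ is $(\mu,\delta)$-chain compact for relation type $(M,R)$.
\end{enumerate}
\begin{proof}
Let $\gamma$ be totally Reinhardt. Given $j_0,\dots,j_{n-1}\in\cE_\gamma$, there is $j_n\in\cE_\gamma$ fixing $\bigcup_{m<n}\{m\}\times j_m$, and hence each $j_m$. So DC provides a tower.

Given a tower on $V_\gamma$, let $\delta$ be its least limit point. Then $\delta<\gamma$, as $\gamma$ is regular. Let $\theta=\delta+\omega$. By Lemma \ref{lem:tower-family}, $\bP(\{\delta\},\theta)$ is non-empty in $V_\gamma$. Let $G$ be generic for it. By Theorem \ref{thm:model}, the model $N$ of $V_\gamma[G]$ is as required.
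\end{proof}
\end{theorem}

For countable models no choice principle is needed in either direction, because the tower can be assembled outside the model.

\begin{theorem}\label{thm:equivalence}
The following are equivalent:
\begin{enumerate}
\item[(1)] For every $n<\omega$ there is a countable transitive model of ZF with at least $n$ Berkeley cardinals.
\item[(2)] For every $n<\omega$ there are a countable transitive model $M$ of ZF, an inaccessible cardinal $\gamma$ of $M$, and a tower on $V_\gamma^M$ of height at least $\omega\cdot n$ each of whose members belongs to $M$.
\end{enumerate}
\begin{proof}
Assume (1), let $n\geq1$, and let $M$ have Berkeley cardinals $\delta_1<\dots<\delta_{n+1}$. In $M$, some embedding of $V_{\delta_{n+1}+\omega}$ has a critical point $\gamma>\delta_n$, and $\gamma$ is inaccessible in $M$. Enumerate the pairs $(l,\alpha)$ with $1\leq l\leq n$ and $\alpha<\delta_l$ in order type $\omega$. Suppose $j_0,\dots,j_{i-1}$ have been chosen and $(l,\alpha)$ is the $i$-th pair. By Fact \ref{fact:BKW}, $M$ contains an embedding $k$ of $V_{\gamma+\omega}^M$ with $\alpha<\crit(k)<\delta_l$ which fixes $(\gamma,j_0,\dots,j_{i-1})$. Take the first such $k$ in an enumeration of $M$, and let $j_i=k\rest V_\gamma^M$. The result is a tower with $\delta_1,\dots,\delta_n$ among its limit points, so its height is at least $\omega\cdot n$.

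\medskip

Assume (2), let $n\geq1$, and take $M$, $\gamma$ and a tower $(j_i\colon i<\omega)$ of height at least $\omega\cdot(n+1)$. Let $D$ consist of its first $n$ limit points. Choose $m$ with $\max D<\crit(j_m)$, and a limit ordinal $\theta$ with $\lambda(j_m)<\theta<\gamma$. Define $\cF$ as in Lemma \ref{lem:tower-family}. The set $\cF$ need not belong to $M$. However, the proof of that lemma shows that it has the property in Definition \ref{def:family} for all finite $u\subseteq\gamma$, with witnesses $k\in V_\gamma^M$.

We claim that $\cF$ is contained in the set $\bP=\bP(D,\theta)$ of $V_\gamma^M$. In that model, $\bP$ is obtained by the following recursion. Start with the set $\cF_0$ of all finite subsets of $V_{\theta+1}$. Let $\cF_{\nu+1}$ consist of those $t\in\cF_\nu$ which meet the requirement of Definition \ref{def:family} with $\cF_\nu$ in clause (3). Take intersections at limits, and stop when the sequence stabilises. Since $M$ is transitive, we may use induction on $\nu$ outside $M$. It gives $\cF\subseteq\cF_\nu$ for all $\nu$, which proves the claim.

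The proof of Theorem \ref{thm:main} used the tower only through $j_m$ and the inclusion $\cF\subseteq\bP$. So it applies to $M$, where generic filters exist by countability. It produces a countable transitive model of ZF in which the $n$ elements of $D$ are Berkeley.
\end{proof}
\end{theorem}

\section{Two inconsistencies}\label{sec:limits}
In a tower of height greater than $\omega$, some embeddings are fixed by embeddings with larger critical points, and some by embeddings with smaller ones. The two relations can never hold for the same pair. The proof uses the representation of an embedding as an ultrapower with one of its own restrictions as the seed (cf.\ \cite{GoldbergSchlutzenberg}).

\begin{theorem}\label{thm:mutual}
Let $\gamma$ be inaccessible. There are no $j,k\in\cE_\gamma$ with $j\cdot k=k$ and $k\cdot j=j$.
\begin{proof}
Suppose there are. Each embedding fixes the critical sequence of the other, so by symmetry we may assume $\crit(k)<\crit(j)$. Let $\kappa=\crit(j)$, $\kappa'=j(\kappa)$, $e=j\rest V_{\kappa+1}$ and $c=k\rest V_\kappa$. From $k\cdot j=j$ we get that $k$ fixes $\kappa$, $\kappa'$ and $e$. In particular $c\in V_{\kappa+1}$. From $j\cdot k=k$ we get $e(c)=k\rest V_{\kappa'}$.

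As $\kappa'$ is inaccessible, every function $f\colon V_{\kappa+1}\to V_{\kappa'}$ belongs to $V_{\kappa'}$. For such $f$, let $\pi(f)=k(f)(c)$. We claim that $\pi$ is onto $V_{\kappa'}$. Given $x\in V_{\kappa'}$, let $f(r)$ be the unique $y$ with $(y,x)\in e(r)$ if there is exactly one, and $\emptyset$ otherwise. Since $k(e)=e$, the value $k(f)(c)$ is the unique $y$ with $(y,k(x))\in e(c)$, which is $x$.

Let $U=\{A\subseteq V_{\kappa+1}\colon c\in k(A)\}\in V_{\kappa'}$. Then $\pi(f)\in\pi(g)$ holds exactly when $\{r\colon f(r)\in g(r)\}\in U$, and likewise for equality. Because $\pi$ is onto, it induces the transitive collapse of the ultrapower of $V_{\kappa'}$ by $U$. This ultrapower is set-like in $V_{\kappa'}$, so $\pi$ is definable over $V_{\kappa'}$ from $U$. But $\pi$ sends the constant function with value $x$ to $k(x)$. So $k\rest V_{\kappa'}$ is definable over $V_{\kappa'}$ from $U$, contradicting Fact \ref{fact:Suzuki}.
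\end{proof}
\end{theorem}

Both conclusions of Theorem \ref{thm:totally} still contradict choice. The first even contradicts the ordinary Compactness Theorem, which implies that every set can be linearly ordered. The argument for the second is the one showing that exacting cardinals are regular in $\HOD$ \cite{ABL}.

\begin{proposition}\label{prop:choice}
Let $\delta$ be an infinite cardinal.
\begin{enumerate}
\item[(1)] If $\delta$ satisfies (1) of Theorem \ref{thm:totally}, then $\mathcal P(\delta)/\mathrm{fin}$ has no linear order.
\item[(2)] If $\delta$ satisfies (2) of Theorem \ref{thm:totally} for all $\alpha<\delta$ and is uncountable, then the axiom of choice fails.
\end{enumerate}
\begin{proof}
For (1), code a linear order of $\mathcal P(\delta)/\mathrm{fin}$ by some $A\subseteq V_{\delta+1}$, and let $j$ be a non-trivial embedding of $(V_{\delta+1},\in,A)$ with critical sequence $(\kappa_n\colon n<\omega)$. Let $x=\{\kappa_{2n}\colon n<\omega\}$ and $y=\{\kappa_{2n+1}\colon n<\omega\}$. Then $j(x)=y$ and $j(y)=x\setminus\{\kappa_0\}$. So $j$ exchanges two distinct classes while preserving their order, which is impossible.

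For (2), assume choice. Let $L$ assign to each $\xi\leq\delta$ of cofinality $\omega$ an increasing cofinal map $L_\xi\colon\omega\to\xi$. By Fact \ref{fact:BKW}, $(\delta,L,V_{\delta+\omega})$ is a definable element of some transitive $M$. Take $X\prec M$ of size $\delta$ with $\delta+1\subseteq X$, and an infinite $\mu<\delta$ as in the hypothesis for $(M,\in)$. Let $T$ be the elementary diagram of $X$ together with the sentences $c_i\in c\wedge c\in c_\mu$ for $i<\mu$, where $c$ is a new constant. The part with $i<\beta$ is satisfied in $M$ by interpreting $c$ as $\beta$. So $T$ has a model of relation type $(M,\in)$, and this gives an elementary $j\colon X\to M$ with $j(\mu)>\mu$.

The map $j$ fixes $\delta$ and $L$. Let $\xi\leq\delta$ be the supremum of its critical sequence. The values of $L_{j(\xi)}=j(L_\xi)$ are the ordinals $j(L_\xi(n))<\xi$, so $j(\xi)=\xi$. Then $j$ fixes every $L_\xi(n)$, although it moves every ordinal in $[\crit(j),\xi)$.
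\end{proof}
\end{proposition}

\section{Open questions}
The main problem left open is whether the assumption on the height can be removed.

\begin{question}
Does the consistency of a totally Reinhardt cardinal, or of a tower of height $\omega$, imply the consistency of a Berkeley cardinal?
\end{question}

Under DC, one further instance of choice would be enough. Suppose $\gamma$ is totally Reinhardt and there is a sequence $(i_\alpha\colon\alpha<\gamma)$ in $\cE_\gamma$ with $\crit(i_\alpha)>\alpha$. Build a tower $j_1,j_2,\dots$ all of whose members fix this sequence, and take a common fixed point $\alpha$ above their critical points. Putting $j_0=i_\alpha$ in front gives a tower of height greater than $\omega$. We do not know whether such a sequence can be arranged.

Theorem \ref{thm:totally} gives only an upper bound for the principle from \cite{Osinski}.

\begin{question}
Does the size-restricted compactness principle for relation types imply the consistency of a Reinhardt cardinal? Is it consistent relative to a super Reinhardt cardinal?
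\end{question}

Our construction gives no control over the cofinality of $\delta$ in $N$.

\begin{question}
Is there a configuration of Reinhardt embeddings from which the construction produces a club Berkeley cardinal?
\end{question}

\end{document}
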